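\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\b{\mathbf{b}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\K{\mathcal{K}}
\def\slk{{\rm sl}}
\def\msl{\overline{{\rm sl}}}
\def\tb{{\rm tb}}
\def\Cr{{\rm Cr}}
\numberwithin{equation}{section}

\begin{document}
\title{The braid indices of null-homologous satellites of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anti-parallel boundary of a knotted ribbon is the simplest link that is null-homologous in a knotted solid torus. We give a formula for the braid index of every such link when the core $\K$ of the solid torus is a nontrivial alternating, or more generally adequate, knot. The formula separates the contribution of $\K$, which is read from a diagram, from that of the pattern. If $\K$ is alternating and the pattern has wrapping number $2m$, then the braid index is at least $m(\Cr(\K)+2)$, and it is an explicit signed sum of braid indices of satellites of the trefoil and the figure eight knot. A refined formula holds for all knots outside a special class of slice knots, where it can fail. As an application we find the braid indices of the twisted Bing doubles, and of all longer chains, of every knot.
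\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A knotted ribbon is an annulus embedded in $S^3$. Suppose that its core has knot type $\K$ and that its two edges, when oriented in the same direction, have linking number $f$. Reversing one edge produces the {\em anti-parallel link} $R_f(\K)$. This link lies in a tubular neighborhood of $\K$ and is null-homologous there. In this paper we study the braid index $\b$ of all links with these two properties.

By a {\em pattern} we mean an oriented link $P$ in $V=S^1\times D^2$ that is null-homologous in $V$ and does not lie in a ball. Its {\em wrapping number}, the least number of points in which it meets a meridian disk, is even and will be written as $2m$. The satellite $P_f(\K)$ is the image of $P$ when $V$ is tied into the oriented knot $\K$ with framing $f$. A star denotes the mirror image, which for a pattern is taken by reflecting $D^2$. Thus $P_f(\K)^*=P^*_{-f}(\K^*)$.

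Let $t(\K)$ be the maximal Thurston--Bennequin number of $\K$. By a theorem of Dynnikov and Prasolov \cite{DP}, the arc index of $\K$ is $\alpha(\K)=-t(\K)-t(\K^*)$. If $\K$ has an adequate diagram $D$ with writhe $w(D)$, whose all-$A$ and all-$B$ states have $s_A(D)$ and $s_B(D)$ circles, then by \cite{Ka,Ng}
$$
t(\K)=w(D)-s_A(D),\qquad t(\K^*)=-w(D)-s_B(D).
$$
Reduced alternating diagrams are adequate, and for them we get $\alpha(\K)=\Cr(\K)+2$, where $\Cr(\K)$ is the minimum crossing number.

Diao \cite{Diao} proved that for a special alternating knot $\K$,
\begin{equation}\label{diao_eq}
\b(R_f(\K))\ge \Cr(\K)+2+\max\{0,t(\K)-f\}+\max\{0,t(\K^*)+f\}.
\end{equation}
Diao and Morton \cite{DM} then showed that this is an equality, for all alternating knots. These lower bounds come from link polynomials, which do not detect the braid index of a general satellite. For general patterns with oppositely oriented strands, Birman and Menasco \cite{BM} and Nutt \cite{Nutt} related the braid index to the arc index of the companion by putting the companion torus in a special position, but K.~Y.~Ng \cite{KYNg} found tori that are missing from the list in \cite{BM}. See \cite{Ket} for recent work on the arc index of satellites.

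Our main result is an exact formula for all patterns.

\begin{theorem}\label{main_theorem}
Every pattern $P$ has an associated function $u_P:\Q\to\Q$ with the following properties. Let $2m$ be the wrapping number of $P$. Then for every nontrivial adequate knot $\K$ and every $f\in\Z$,
\begin{equation}\label{main_eq}
\b(P_f(\K))=m\,\alpha(\K)+u_P\big(t(\K)-f\big)+u_{P^*}\big(t(\K^*)+f\big).
\end{equation}
For $x\in\Z$ the difference $u_P(x+1)-u_P(x)$ lies in $\{0,1,\dots,m\}$. It equals $0$ for $x\ll0$ and $m$ for $x\gg0$. The number $\kappa(P)=\min_\Z u_P+\min_\Z u_{P^*}$ is a non-negative integer.
\end{theorem}

The function $u_P$ is defined in Section \ref{proof_sec} in terms of $V$ alone. For the anti-parallel pattern it equals $\max\{0,x\}$ on $\Z$, so (\ref{main_eq}) contains the results of \cite{Diao,DM}. The theorem also shows that the shape of (\ref{diao_eq}) is shared by all patterns. Indeed, for a nontrivial alternating knot we always have
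$$
\b(P_f(\K))\ge m(\Cr(\K)+2)+\kappa(P).
$$
There is an $N$, depending only on $P$, such that equality holds whenever $t(\K)+N\le f\le -t(\K^*)-N$. Once $f$ is at distance $N$ or more from the interval $[t(\K),-t(\K^*)]$, each further twist raises the braid index by exactly $m$.

The functions $u_P$ can be eliminated from (\ref{main_eq}). Let $3_1$ be the right-handed trefoil and $4_1$ the figure eight knot.

\begin{corollary}\label{telescope}
Let $\K$ be an adequate knot with $\alpha(\K)\ge6$, and write $t=t(\K)$, $t^*=t(\K^*)$. Then for every pattern $P$ and every $f$,
$$
\b(P_f(\K))=\sum_{j=f+t^*+3}^{f-t-3}\b(P_j(4_1))-\sum_{j=f+t^*+7}^{f-t}\b(P_j(3_1)).
$$
\end{corollary}

It is natural to ask whether (\ref{main_eq}) holds for every nontrivial knot. It does not (Example \ref{yasui}), but a refinement holds for most knots. In Section \ref{mixed_sec} we define a fraction $t_m(\K)$ with denominator at most $m$ such that $t(\K)\le t_m(\K)<t(\K)+1$. We call $\K$ {\em exceptional} if it is smoothly slice and $t_2(\K)=-1/2$.

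\begin{theorem}\label{general_theorem}
If neither $\K$ nor $\K^*$ is exceptional, then for every pattern $P$ of wrapping number $2m$ and every $f$,
$$
\b(P_f(\K))=-m\big(t_m(\K)+t_m(\K^*)\big)+u_P\big(t_m(\K)-f\big)+u_{P^*}\big(t_m(\K^*)+f\big).
$$
In particular, (\ref{main_eq}) holds for all these knots when $P$ has wrapping number two.
\end{theorem}

The paper is organized as follows. Section \ref{tori_sec} translates the problem into one about transverse links in contact solid tori. In Section \ref{mixed_sec} we show that only exceptional knots have neighborhoods that fail to be universally tight. In Section \ref{ruling_sec} we use normal rulings to evaluate $t_m$ for adequate knots. The results above are proved in Section \ref{proof_sec}, and the last section applies them to chains, cables and ropelength.

\section{Self-linking numbers and contact solid tori}\label{tori_sec}

We assume that the reader is familiar with convex surfaces, Legendrian realization and bypasses, as presented in \cite{Gi,Ho}. Contact structures are positive and co-oriented, transverse links are positively transverse, and $S^3$ carries its standard contact structure.

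\subsection{The self-linking number}
Let $\msl(L)$ be the largest self-linking number of a transverse link of oriented link type $L$. Every transverse link is transversely isotopic to a closed braid, and a closed $n$-braid with exponent sum $e$ has $\slk=e-n$ \cite{Be}. The generalized Jones conjecture, proved in \cite{DP,LM}, says that $|e-e_0|\le n-\b(L)$, where $e_0$ is the exponent sum of a minimal braid of $L$. Hence $\msl(L)=e_0-\b(L)$ and $\msl(L^*)=-e_0-\b(L)$, so
\begin{equation}\label{jones}
2\,\b(L)=-\msl(L)-\msl(L^*).
\end{equation}

The self-linking number of a null-homologous transverse link in a solid torus is defined intrinsically, by a Seifert surface $F$ in the solid torus. It is preserved by contact embeddings and is multiplied by $n$ in an $n$-fold cover. Its parity is that of the number of components. In a tight contact structure it is at most $-\chi(F)$ \cite{Be,El}.

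\subsection{Contact solid tori}
Let $\lambda$ and $\mu$ be the longitude and meridian of $V$. A curve $p\lambda+q\mu$ has {\em slope} $q/p$. A {\em contact solid torus} will mean $V$ with a tight contact structure for which $\partial V$ is convex. Its slope is that of its dividing curves, which is finite by tightness. We call it {\em simple} if there are just two dividing curves.

Embeddings between contact solid tori are understood to be contact embeddings that are smoothly isotopic to the identity. As usual, Giroux flexibility allows us to disregard the characteristic foliation of the boundary. The following facts are part of the classification of Giroux and Honda.

\begin{proposition}\cite{Ho}\label{honda}
(i) A contact solid torus of slope $s$ contains a concentric simple one of any rational slope $s'\le s$.

\noindent
(ii) The simple solid torus of a given integer slope is unique and universally tight. It is the standard neighborhood of a Legendrian core whose contact framing has that slope.

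\noindent
(iii) Let $s=q/p\notin\Z$ with $p>0$, and let $\lfloor s\rfloor=s_0<s_1<\dots<s_k=s$ be the shortest increasing path in the Farey graph. A simple solid torus of slope $s$ is the union of one of slope $s_0$ and $k$ basic slices with slopes $s_{i-1},s_i$, and it is determined by the signs of these slices. It is universally tight if and only if all the signs agree. The two universally tight structures differ by co-orientation, and their relative Euler classes take the values $\pm(p-1)$ on a meridian disk.
\end{proposition}

The next lemma is Honda's device of attaching a template \cite{Ho2}.

\begin{lemma}\label{template}
A contact solid torus $W$ embeds in a concentric simple solid torus $W'\subset W$ of the same slope.
\end{lemma}

\begin{proof}
By \cite[Section 5.3]{Ho} and \cite{Ho2}, $W$ is the union of a simple $W'$ and a non-rotative layer $T^2\times I$. Such a layer is $S^1$-invariant and is described by the dividing set of a horizontal annulus. Here this set consists of two arcs that cross the annulus and some arcs with both ends on the outer boundary.

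If $W$ is not simple, one of the latter arcs joins consecutive endpoints $i$ and $i+1$. Attach abstractly one more invariant layer, whose annulus joins $i+1$ to $i+2$ and carries the other endpoints straight across. This creates no closed curve and removes two outer endpoints. After finitely many steps only the two crossing arcs remain. The union of all the layers is then an $I$-invariant collar of $\partial W'$, so the enlarged solid torus is a copy of $W'$.
\end{proof}

\subsection{Meridian disks}
A convex surface $\Delta$ has a neighborhood $\Delta\times\R$ with a contact form $\beta+h\,d\tau$, where $\beta$ and $h$ do not depend on $\tau\in\R$. The dividing set is $\{h=0\}$. The components of its complement are the {\em regions} of $\Delta$, and they are positive or negative according to the sign of $h$.

\begin{lemma}\label{vertical}
Let $T$ be a transverse link isotopic to $P$ in a simple solid torus of slope $q/p$. There is a convex meridian disk $\Delta$ with Legendrian boundary and $p$ dividing arcs such that $T\cap(\Delta\times\R)$ consists of $2m$ vertical lines, $m$ over positive regions and $m$ over negative regions. Over any prescribed bounded interval of $\R$, a transverse isotopy moves these lines to the vertical lines over any other distinct points of their respective regions.
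\end{lemma}

\begin{proof}
Take a meridian disk $\Delta$, bounded by a Legendrian ruling curve, that meets $T$ in $2m$ points. There are $m$ points of each sign. Near each point choose coordinates in which the contact form is $dz+r^2d\theta$ and $T=\{r=0\}$, and isotope $\Delta$ so that it is $\{z=0\}$ there. A perturbation away from these points makes $\Delta$ convex. By tightness its dividing set consists of $p$ arcs.

Let $X$ be a contact vector field transverse to $\Delta$, with Hamiltonian $H$. In the above coordinates its $\partial_z$-component is $H-\frac r2\partial_rH$, so $H(0)\ne0$. Making $H$ constant near the origin, by a cutoff on a ball of radius $\epsilon$, changes this component by $O(\epsilon)$. We may therefore assume that $X$ is a constant multiple of $\partial_z$ near each of the points.

The neighborhood $\Delta\times\R$ is obtained, as usual, by multiplying $H$ by a cutoff function of the flow time and following the new vector field. Near $T$ the new Hamiltonian depends on $z$ only, so the field is still tangent to $T$. Thus $T$ is vertical, and the sign of each point of $T\cap\Delta$ is the sign of its region.

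Finally, a curve $(\gamma(\tau),\tau)$ is transverse to the contact planes as long as $|\beta(\gamma')|<|h(\gamma)|$. So we may move the points slowly within their regions, keep them at their new positions as long as we like, and move them slowly back along the same paths.
\end{proof}

\section{Mixed tori}\label{mixed_sec}

A {\em solid torus of type $\K$} is a solid torus in $S^3$ with convex boundary whose core has type $\K$. Its slope is measured with respect to the Seifert longitude.

\begin{definition}{\em
$t_m(\K)$ is the largest fraction with denominator at most $m$ that is the slope of a solid torus of type $\K$.}
\end{definition}

By Proposition \ref{honda}(i) and (ii), the slope $t(\K)$ occurs and every slope that occurs is less than $t(\K)+1$. So $t_m(\K)$ exists and $t_1(\K)=t(\K)$. These numbers approximate the contact width of Etnyre and Honda \cite{EH}.

A convex torus is {\em mixed} if it lies between two basic slices of opposite signs. Let $\Sigma$ be a mixed torus of slope $s$ in the boundary of an exact symplectic filling $X$. The decomposition theorem of Christian and Menke \cite[Theorem 1.1]{CM} says that $X$ is obtained from another filling by attaching a round $1$-handle $S^1\times D^1\times D^2$ whose belt torus is $\Sigma$, and that the slope of $\partial D^2$ on $\Sigma$ is a Farey neighbor of $s$. We only need the following special case.

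\begin{proposition}\cite{CM}\label{menke}
A mixed torus of slope $s$ in $S^3$ bounds a smooth, properly embedded solid torus in $B^4$ whose meridional slope is a Farey neighbor of $s$.
\end{proposition}

For earlier work on knotted solid tori that are not universally tight, and their connection with slice knots, see \cite{CEM,Mc}.

\begin{lemma}\label{mixed}
Let $W$ be a simple solid torus of type $\K$. In the decomposition of Proposition \ref{honda}(iii), the sign can change only at slopes $-1/n$ with $n\ge2$. If it does change, then $\K$ is exceptional. Thus $W$ is universally tight unless $\K$ is exceptional.
\end{lemma}

\begin{proof}
Suppose that the sign changes at $s_i$, which is not an integer. Let $e=q/p$ be the meridional slope given by Proposition \ref{menke}. Two parallel curves of slope $e$ on the mixed torus have linking number $pq$. They bound disjoint disks in $B^4$, so $pq=0$.

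Since $\infty$ is a Farey neighbor of integers only, we have $e=0$. Hence $\K$ is slice and $s_i=\pm1/n$ with $n\ge2$. A slice knot has $t(\K)\le-1$ \cite{Ru}, so all solid tori of type $\K$ have negative slopes. Therefore $s_i=-1/n$, and $t_2(\K)=-1/2$ by Proposition \ref{honda}(i).
\end{proof}

\begin{lemma}\label{unknotted}
Let $\K$ be exceptional. Then every simple solid torus $W$ of type $\K$ has a contact embedding in $S^3$ that has unknotted image and preserves the Seifert longitude.
\end{lemma}

\begin{proof}
Consider a Legendrian unknot obtained from the one with $\tb=-1$ by $k\ge0$ stabilizations. The complement of its standard neighborhood is an unknotted simple solid torus of slope $-1/(k+1)$, with Farey path $-1,-1/2,\dots,-1/(k+1)$. By choosing the signs of the stabilizations we can give its $k$ basic slices any signs. We embed $W$ in one of these solid tori.

The slope $s$ of $W$ is negative. If $s\le-1$, then $W$ is universally tight by Lemma \ref{mixed}. The solid torus with $k=0$ contains a universally tight one of slope $s$, and we get the other one by reversing the co-orientation.

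Otherwise $-1/k\le s<-1/(k+1)$ for some $k\ge1$, and the Farey path of $W$ begins with $-1,\dots,-1/k$. By Lemma \ref{mixed} the slices beyond $-1/k$ have a common sign. Their union is therefore the part below slope $s$ of the basic slice with that sign and with slopes $-1/k$ and $-1/(k+1)$.
\end{proof}

\section{Normal rulings}\label{ruling_sec}

A {\em normal ruling} of a Legendrian front is a set of crossings, called {\em switches}, with the following properties. Resolving the switches horizontally splits the front into {\em eyes}, each consisting of two paths that run from a left cusp to a right cusp and are otherwise disjoint. At each switch two different eyes meet, and the vertical segments that they span there are nested or have disjoint interiors.

\begin{proposition}\label{rulings}
(i) \cite{Rt} A Legendrian knot whose front has a normal ruling has the largest $\tb$ in its knot type.

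\noindent
(ii) \cite{Ka,Ng} An adequate diagram $D$ can be redrawn as a front in which the set of all crossings is a normal ruling. Its eyes are the $s_A(D)$ state circles.
\end{proposition}

The proof of the next lemma is in the spirit of the correspondence, due to Ng and Rutherford \cite{NR}, between rulings of satellites and representations.

\begin{lemma}\label{width}
Suppose that $\K$ has a Legendrian representative $\Lambda$ with a normal ruling that has at least as many switches as eyes. Then no solid torus of type $\K$ has slope greater than $t=\tb(\Lambda)$.
\end{lemma}

\begin{proof}
Let $p\ge3$ be odd. Take $p$ nearby vertical translates of the front, labelled $1,\dots,p$. At one place away from the cusps and crossings, insert $p-1$ crossings that permute the strands cyclically. The result $\Lambda_p$ is a $(p,pt+1)$-cable of $\K$ with $\tb(\Lambda_p)=p^2t+p-1$. We shall give it a normal ruling.

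For each switch $x$ of $\Lambda$ choose a permutation $\pi_x$ of the labels. Among the $p^2$ crossings near $x$, take as switches those where the descending strand $i$ meets the ascending strand $\pi_x(i)$. Take no other switches. The resulting paths follow those of the given ruling. At $x$ the upper paths change their labels by $\pi_x$ and the lower paths by $\pi_x^{-1}$. At the inserted crossings the labels change by a $p$-cycle.

The two paths that leave a left cusp have the same label. They arrive at a common right cusp provided that the product of the permutations around the corresponding eye of $\Lambda$ is the identity. If this holds for every eye, we have a normal ruling, because two new eyes meeting at a switch are in the same relative position as the two old eyes that they follow.

To solve these equations, regard each eye as a polygon with one side for each of its switches. Orient each side from the descending strand to the ascending strand, and glue the two sides that belong to the same switch. This gives a closed surface $S$. The corners of the polygons are the arcs of $\Lambda$ between switches, and two corners are glued together exactly when the arcs are consecutive along $\Lambda$. Since $\Lambda$ is a knot, $S$ has a single vertex. Hence $S$ is connected, and $\chi(S)\le1$ by the hypothesis.

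Puncture the polygon that carries the inserted crossings. What we need is a homomorphism from the fundamental group of the punctured surface to the symmetric group that sends the loop around the puncture to a given $p$-cycle $c$. In a suitable free basis this loop is a nonempty product of squares or of commutators. Now $c=d^2$ for $d=c^{(p+1)/2}$. Also $d=gd^{-1}g^{-1}$ for some $g$, so $c=dgd^{-1}g^{-1}$. Thus the homomorphism exists.

By Proposition \ref{rulings}(i), the $(p,pt+1)$-cable of $\K$ has no Legendrian representative with $\tb=p(pt+1)$. A solid torus of slope greater than $t$ would contain one of slope $t+1/p$ for large odd $p$, and a Legendrian divide on its boundary would be such a representative.
\end{proof}

\begin{corollary}\label{adequate}
If $\K$ is a nontrivial adequate knot, then $t_m(\K)=t(\K)$ for all $m$. In particular $\K$ is not exceptional.
\end{corollary}

\begin{proof}
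Use the ruling of Proposition \ref{rulings}(ii). If it had fewer switches than eyes, the all-$A$ state surface would be a disk and $\K$ would be trivial.
\end{proof}

\section{The proof of the main result}\label{proof_sec}

In view of (\ref{jones}), our goal is a formula for $\msl(P_f(\K))$. We first study the contribution of the pattern. Throughout this section $P$ has wrapping number $2m$.

\subsection{The functions $\sigma_P$ and $u_P$}

\begin{definition}{\em
For $x\in\Q$, let $\sigma_P(x)$ be the largest self-linking number of a transverse link isotopic to $P$ in a universally tight simple solid torus of slope $x$. Put
$$
u_P(x)=mx-\tfrac12\,\sigma_P(x).
$$}
\end{definition}

Tying $V$ into $\K$ with framing $f$ adds $f$ to all slopes. So the standard neighborhood of a Legendrian representative $\Lambda$ of any knot $\K$ gives
\begin{equation}\label{easy}
\msl(P_f(\K))\ge\sigma_P(\tb(\Lambda)-f).
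\end{equation}

\begin{lemma}\label{steps}
The function $\sigma_P$ is non-decreasing and bounded above. For $x\in\Z$ we have $\sigma_P(x-1)\ge\sigma_P(x)-2m$.
\end{lemma}

\begin{proof}
A Seifert surface of $P$ in $V$ gives an upper bound. If $x'\le x$, then a universally tight simple solid torus of slope $x$ contains a concentric simple one of slope $x'$, which is again universally tight. Reversing the co-orientation gives the other structure of slope $x'$. Hence $\sigma_P(x')\le\sigma_P(x)$.

Now let $x\in\Z$, let $T$ realize $\sigma_P(x)$, and let $\Delta$ be as in Lemma \ref{vertical}. It has one dividing arc and two regions. Near a point of this arc $\beta$ is nonzero. After rescaling the contact form we can therefore write it as $dy+h\,d\tau$, and the contact condition says that $(h,y)$ are local coordinates on $\Delta$.

Choose $2m$ slowly varying functions $y_i(\tau)$, constant for large $|\tau|$, whose graphs form the projection of a full twist. Let $\epsilon_i=\pm1$ be the sign of the $i$-th vertical line of $T$, and let $\delta>0$ be small. By Lemma \ref{vertical} we may assume that, over a long interval, this line lies over the point $(h,y)=(\delta\epsilon_i,y_i(\pm\infty))$. Replace it by the curve
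$$
y=y_i(\tau),\qquad h=\delta\epsilon_i-y_i'(\tau).
$$
The new curves are transverse push-offs of Legendrian arcs with fronts $y_i$, so they form a right-handed full twist.

The vector field $\partial_h$ lies in the contact planes. Hence the self-linking number changes by the sum of the signs of the new crossings in the $(\tau,y)$-projection, which is
$$
2\sum_{i<j}\epsilon_i\epsilon_j=\Big(\sum_i\epsilon_i\Big)^2-2m=-2m.
$$
The left-handed twist of $V$ along $\Delta$ turns the new link back into $P$ and turns the slope $x$ into $x-1$.
\end{proof}

The estimate in the other direction uses Schubert's theorem \cite{Sb,Sc}: the bridge number of a satellite with nontrivial companion is at least the wrapping number of the pattern times the bridge number of the companion. The theorem is usually stated for knots. The proof in \cite{Sc} isotopes the companion torus and then counts the maxima of the arcs cut off by level meridian disks. It does not use that the pattern is connected, and we apply it to links as well.

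\begin{lemma}\label{schubert}
If $x,y\in\Q$ and $x+y<0$, then $\sigma_P(x)+\sigma_{P^*}(y)\le2m(x+y)$. Equivalently, $u_P(x)+u_{P^*}(y)\ge0$.
\end{lemma}

\begin{proof}
Let $n$ be large, with $nx,ny\in\Z$. Let $Q$ be the preimage of $P$ in the $n$-fold cover of $V$.

Step 1. We show that $Q$ has wrapping number $2m$. Write $|E|$ for the number of points in which a disk $E$ meets $Q$. Let $\Delta_1,\dots,\Delta_n$ be the lifts of a meridian disk that meets $P$ in $2m$ points. Any meridian disk disjoint from them projects to an embedded disk, so it meets $Q$ at least $2m$ times.

Choose a meridian disk $E$, with boundary disjoint from the $\Delta_j$, that minimizes first $|E|$ and then the number of circles of intersection with the $\Delta_j$. Suppose that there are such circles. For a circle $c$, let $E_c\subset E$ and $\Delta_c\subset\Delta_j$ be the disks that it bounds. If $c$ is innermost in $E$, then $(\Delta_j\setminus\Delta_c)\cup E_c$ can be pushed off all the lifts, so $|E_c|\ge|\Delta_c|$.

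Now choose $c_0$, innermost in its $\Delta_j$, with $|\Delta_{c_0}|$ as small as possible. The disk $E_{c_0}$ contains an innermost disk $E_c$, and
$$
|E_{c_0}|\ge|E_c|\ge|\Delta_c|\ge|\Delta_{c_0}|.
$$
Replacing $E_{c_0}$ by a push-off of $\Delta_{c_0}$ contradicts the choice of $E$. So there are no circles and $|E|=2m$.

Step 2. The $n$-fold cover of a universally tight solid torus of slope $x$ is tight and has the integer slope $nx$. By Lemma \ref{template} it embeds in the simple solid torus of that slope. Hence
$$
\sigma_Q(nx)\ge n\,\sigma_P(x),\qquad \sigma_{Q^*}(ny)\ge n\,\sigma_{P^*}(y).
$$

Step 3. Let $2p+1$ be the largest odd integer not exceeding $-n(x+y)$, and let $\K$ be the $(p,p+1)$ torus knot. It has bridge number $p$, and by \cite{EH1} we have $t(\K)=p^2-p-1$ and $t(\K^*)=-p^2-p$. Put $f=t(\K)-nx$ and $L=Q_f(\K)$. Then $t(\K^*)+f=-(2p+1)-nx\ge ny$. By Step 2, Lemma \ref{steps}, (\ref{easy}), (\ref{jones}) and Schubert's theorem,
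\begin{eqnarray*}
n\big(\sigma_P(x)+\sigma_{P^*}(y)\big)&\le&\msl(L)+\msl(L^*)\ =\ -2\,\b(L)\\
&\le&-4mp\ \le\ 2m\big(n(x+y)+2\big).
\end{eqnarray*}
Divide by $n$ and let $n$ tend to infinity.
\end{proof}

\subsection{The determination of $\msl(P_f(\K))$}
Let $O$ denote the unknot.

\begin{lemma}\label{sl_lemma}
If $\K$ is not exceptional, then $\msl(P_f(\K))=\sigma_P(t_m(\K)-f)$. If $\K$ is exceptional, then
$$
\sigma_P(-1-f)\le\msl(P_f(\K))\le\msl(P_f(O)).
$$
\end{lemma}

\begin{proof}
Let $T$ be a transverse link realizing $\msl(P_f(\K))$. It lies as the pattern $P$, with framing $f$, in a solid torus $W$ of type $\K$. The embedding of Lemma \ref{template} carries $T$ to another transverse link with the same link type and the same self-linking number. So we may assume that $W$ is simple. Among all such pairs $(W,T)$, choose one for which the slope $s=q/p$ of $W$ has the least denominator $p$.

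If $\K$ is exceptional, then $t(\K)=-1$, and the two inequalities follow from (\ref{easy}) and Lemma \ref{unknotted}. From now on $\K$ is not exceptional, so $W$ is universally tight by Lemma \ref{mixed}.

We claim that $p\le m$. Suppose that $p>m$, and let $\Delta$ be as in Lemma \ref{vertical}. Its $p+1$ regions are disks, and the relative Euler class $\pm(p-1)$ is their signed count. Hence there are $p$ half disks of one sign and one central region of the other sign. Only $m$ of the vertical lines of $T$ lie over the half disks, so one half disk has none.

Since $p\ge2$, the dividing arc of this half disk yields a bypass $B$ for $\partial W$ \cite[Proposition 3.18]{Ho}. The bypass is found by Legendrian realization, on a disk in $\Delta\times\R$ that is a graph over $\Delta$. It projects onto the half disk together with a proper closed part of the central region. By Lemma \ref{vertical} we can move the lines of $T$ over the central region away from $B$.

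Attaching $B$ now gives a smaller simple solid torus that still contains $T$ as the pattern $P$. Since $B$ is attached along a meridian, the new slope is the smallest Farey neighbor of $s$ \cite[Lemma 3.15]{Ho}. Its denominator is less than $p$, contrary to our choice. This proves the claim.

It follows that $s\le t_m(\K)$, so
$$
\slk(T)\le\sigma_P(s-f)\le\sigma_P(t_m(\K)-f).
$$

Conversely, there is a simple solid torus of type $\K$ and slope $t_m(\K)$, and it is universally tight by Lemma \ref{mixed}. Complex conjugation on $S^3\subset\mathbf{C}^2$ is isotopic to the identity, preserves the contact planes and reverses their co-orientation. So both universally tight structures of this slope occur in type $\K$. Hence $\msl(P_f(\K))\ge\sigma_P(t_m(\K)-f)$.
\end{proof}

\subsection{The determination of $\b(P_f(\K))$}
If neither $\K$ nor $\K^*$ is exceptional, then (\ref{jones}) and Lemma \ref{sl_lemma} give
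\begin{equation}\label{sum_eq}
\b(P_f(\K))=-\tfrac12\,\sigma_P\big(t_m(\K)-f\big)-\tfrac12\,\sigma_{P^*}\big(t_m(\K^*)+f\big).
\end{equation}
By the definition of $u_P$, this is Theorem \ref{general_theorem}.

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Formula (\ref{main_eq}) follows from Theorem \ref{general_theorem} and Corollary \ref{adequate}. For $x\in\Z$, the difference $\sigma_P(x+1)-\sigma_P(x)$ is even, and it lies between $0$ and $2m$ by Lemma \ref{steps}. So $u_P(x+1)-u_P(x)\in\{0,\dots,m\}$.

Since $\sigma_P$ is non-decreasing and bounded above, it is constant for $x\gg0$, and there the differences of $u_P$ equal $m$. Lemma \ref{schubert} with $y=0$ shows that $u_P$ is bounded below on the negative integers, so it is constant for $x\ll0$. The same applies to $P^*$. Taking both $x$ and $y$ very negative in Lemma \ref{schubert} gives $\kappa(P)\ge0$. This number is an integer because $\sigma_P$ and $\sigma_{P^*}$ have the same parity.
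\end{proof}

\begin{proof}[Proof of Corollary \ref{telescope}]
Write $A=-\sigma_P/2$ and $A^*=-\sigma_{P^*}/2$. The pair $(t,t^*)$ equals $(-3,-3)$ for $4_1$ and $(1,-6)$ for $3_1$. So (\ref{sum_eq}) gives
$$
\b(P_j(4_1))=A(-3-j)+A^*(j-3),\qquad \b(P_j(3_1))=A(1-j)+A^*(j-6).
$$
In the difference of the two sums, all terms cancel except $A(t-f)+A^*(t^*+f)$, which is $\b(P_f(\K))$.
\end{proof}

\subsection{The exceptional knots}
The hypothesis of Theorem \ref{general_theorem} cannot be dropped.

\begin{example}\label{yasui}{\em
Yasui \cite{Ya} found nontrivial ribbon knots $\K$ whose $(2,-1)$-cable has a Legendrian representative with $\tb=-1$. Let $P$ be the boundary of an annulus along the curve $2\lambda-\mu$, with framing one more than the torus framing. In $P_0(\K)$ this annulus has framing $-1$. So $P_0(\K)$ is represented by the two transverse push-offs of Yasui's Legendrian knot, and $\msl(P_0(\K))=0$.

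On the other hand, $\sigma_P(x)\le-2$ for all $x$. It suffices to check this for $x\in\Z$. Lift a transverse representative $T$ to the double cover, and embed the cover in $S^3$. The lift consists of two pairs $T_1^\pm$ and $T_2^\pm$ of oppositely oriented curves. They follow two parallel knots, with linking number $g$ say, and each pair bounds an annulus of framing $g+1$.

Each of the links $T_1^+\cup T_2^-$ and $T_1^-\cup T_2^+$, taken by itself, bounds an annulus of framing $g$. By the Bennequin inequality, the self-linking numbers of the four curves add up to at most $4g$. Therefore $2\,\slk(T)\le4g-4(g+1)=-4$.

By Lemma \ref{sl_lemma}, $\K$ is exceptional. Its mirror image is not, since $t(\K^*)=1-\alpha(\K)<-1$. It now follows from (\ref{jones}) that $\b(P_0(\K))$ is strictly smaller than the values given by (\ref{main_eq}) and by Theorem \ref{general_theorem}.}
\end{example}

\section{Application to chains, cables and ropelength}\label{app_sec}

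Cut the untwisted annulus around the core of $V$ across at $n$ places, and at each place hook the two ends together by a clasp. The boundary is a pattern $C$, which we call a {\em chain}. It is also the boundary of the annulus with $n$ Hopf bands plumbed across it. Let $n_+$ and $n_-$ be the numbers of clasps with positive and negative crossings. The Bing double has $n_+=n_-=1$, and $n=0$ gives the anti-parallel pattern $R$.

\begin{theorem}\label{chains}
Let $C$ be a chain with $n\ne1$ clasps. For every knot $\K$ and every $f$,
$$
\b(C_f(\K))=\alpha(\K)+\max\{0,t(\K)-f+n_-\}+\max\{0,t(\K^*)+f+n_+\}.
$$
\end{theorem}

\begin{proof}
Put $\phi(x)=\min\{n_+-3n_-,\ 2x+n_+-n_-\}$. We shall prove that
\begin{equation}\label{chain_eq}
\msl(C_{-1-x}(O))\le\phi(x)\le\sigma_C(x)\quad\text{for all }x\in\Z.
\end{equation}
By (\ref{easy}) these are then equalities. Lemma \ref{sl_lemma} with $m=1$ gives $\msl(C_f(\K))=\ph i(t(\K)-f)$ for every $\K$, exceptional or not. Since mirroring exchanges $n_+$ and $n_-$, the theorem follows from (\ref{jones}).

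For the first inequality, let $H$ be the HOMFLY-PT polynomial, with skein relation $v^{-1}H(L_+)-vH(L_-)=zH(L_0)$, and put $d=(v^{-1}-v)/z$. By \cite{FW,Mo}, $\msl(L)$ is at most the lowest power of $v$ in $d\,H(L)$.

Let $I$ be the tangle formed by two anti-parallel strands and let $E$ be the cup-cap tangle, so that $E^2=dE$. Modulo the skein relation, a clasp of sign $\pm$ equals $v^{\pm2}E\pm v^{\pm1}zI$, and a right-handed full twist equals $v^{-2}I-v^{-1}zE$. Evaluating on the idempotents $E/d$ and $I-E/d$, we find
\begin{eqnarray*}
d\,H(C_f(O))&=&(v^2d+vz)^{n_+}(v^{-2}d-v^{-1}z)^{n_-}\\
&&+\ (-1)^{n_-}(d^2-1)\,z^n\,v^{n_+-n_--2f}.
\end{eqnarray*}
For $f=-1-x$, the lowest terms of the two summands are
$$
(z+z^{-1})^{n_+}z^{-n_-}v^{n_+-3n_-}\qquad\text{and}\qquad(-1)^{n_-}z^{n-2}v^{2x+n_+-n_-}.
$$
These can cancel only if $n_+=0$ and $n_-=1$. This proves the first inequality.

By Lemma \ref{steps}, the second inequality follows once we show that $\sigma_C(-n_-)\ge n_+-3n_-$. For $n=0$ take the two transverse push-offs of the Legendrian core. This settles the theorem for $R$.

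For $n\ge2$, take a nontrivial alternating knot $J$ with $\alpha=\alpha(J)\ge n$ and an arc presentation of $J$ with $\alpha$ arcs. As in \cite{Nutt,Ru}, replace its points on the axis by parallel disks and its arcs by half-twisted bands. This gives a ribbon along $J$ bounded by a closed $\alpha$-braid. Changing a band from positive to negative raises the framing by one, so we obtain $\alpha+1$ consecutive framings. By the case $n=0$, these must be $t(J),\dots,-t(J^*)$.

Give $n$ successive bands of the ribbon the signs of the clasps of $C$, and make all other bands positive. The framing is then $f=t(J)+n_-$. Doubling a band plumbs on a Hopf band of the same sign. Doubling these $n$ bands therefore yields a closed $\alpha$-braid for $C_f(J)$ with exponent sum $\alpha+n_+-3n_-$. By Lemma \ref{sl_lemma}, $\sigma_C(-n_-)=\msl(C_f(J))\ge n_+-3n_-$.
\end{proof}

In particular $\sigma_R(x)=2\min\{0,x\}$ and $u_R(x)=\max\{0,x\}$ on $\Z$, as stated in the introduction. The next family shows that the lower bound $m\,\alpha(\K)$ is attained for every $m$.

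\begin{corollary}
Let $\K$ be a nontrivial adequate knot, and let $L$ consist of two parallel, oppositely oriented $(p,q)$-curves on the boundary of a tubular neighborhood of $\K$, where $p\ge1$. Then
$$
\b(L)=p\,\alpha(\K)+\max\{0,p\,t(\K)-q\}+\max\{0,p\,t(\K^*)+q\}.
$$
\end{corollary}

\begin{proof}
Here $L=P_0(\K)$ and $m=p$. Since $P$ bounds an annulus, $\sigma_P\le0$. The push-offs of a Legendrian divide show that $\sigma_P(x)=0$ for $x\ge q/p$, and likewise that $\sigma_{P^*}(-q/p)=0$.

Let $x<q/p$ be an integer. Lemma \ref{schubert} with $y=-q/p$ gives $\sigma_P(x)\le2(px-q)$. A ruling curve of slope $q/p$ on a convex torus with two dividing curves of slope $x$ has twisting $px-q$ relative to the torus. Its standard neighborhood gives $\sigma_P(x)\ge\sigma_R(px-q)=2(px-q)$. Thus $\sigma_P(x)=2\min\{0,px-q\}$ on $\Z$, and we apply (\ref{sum_eq}).
\end{proof}

The ropelength of a link is greater than $1/14$ of its braid index \cite{Diao2020}. Theorem \ref{main_theorem} therefore has the following consequence.

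\begin{corollary}
If $\K$ is a nontrivial alternating knot and $P$ has wrapping number $2m$, then the ropelength of $P_f(\K)$ exceeds $m(\Cr(\K)+2)/14$.
\end{corollary}

\begin{remark}{\em
Two cases are not settled here. For an exceptional companion and a general pattern, we have only the two bounds of Lemma \ref{sl_lemma}. We have also not treated satellites of nonzero winding number. A formula covering these would apply to the core of $V$, and so it would have to involve the braid index of $\K$ itself, which is not known for alternating knots in general.}
\end{remark}

\end{document}
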